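\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sech}{sech}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title[Differentially algebraic solutions of KdV]{Differentially algebraic solutions of the Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a rapidly decreasing solution of the Korteweg--de Vries equation satisfies an additional algebraic differential equation only if it is a multi-soliton. Thus, in this class, algebro-geometric solutions exhaust all finite-dimensional algebraic reductions. No solution with nonzero reflection coefficient has a closed form in elementary, abelian or Painlev\'e functions. For the defocusing modified KdV and nonlinear Schr\"odinger equations the same holds for every nonzero rapidly decreasing solution. The proof finds a family of string solutions inside the long-time expansion and shows that its dependence on the parameter involves the gamma function.
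\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
\subsection{}

The two basic Drinfeld--Sokolov hierarchies \cite{DS} come from the group $SL_2\C$. Its principal Heisenberg subgroup gives the Korteweg--de Vries (KdV) equation
\begin{equation}\label{eq:kdv}
u_t=6uu_x-u_{xxx}
\end{equation}
with Lax operator $L=-\partial_x^2+u$. Its homogeneous Heisenberg subgroup gives the nonlinear Schr\"odinger (NLS) equation. The inverse scattering transform linearizes both flows, but to recover a solution one still has to solve an integral equation. There are two classical situations in which this becomes a finite-dimensional problem.

A solution is \textit{algebro-geometric} if it satisfies a Novikov equation $[L,M]=0$, where $M$ is the operator of odd order generating a linear combination of the KdV flows \cite{No}. Multi-solitons and finite-gap solutions are of this kind. A \textit{string} solution satisfies instead the equation $[P,L]=1$, see \cite{Sch}. Together with its variants for other Virasoro symmetries, this leads to the Painlev\'e equations and their higher analogues. Safronov \cite{Sa} treats both classes for arbitrary groups, Heisenberg subgroups and base curves. In his description the first class corresponds to Higgs fields and the second to connections, and the tau-functions obey differential equations of the first and second order respectively.

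In both situations $u$ satisfies, besides \eqref{eq:kdv}, an ordinary differential equation
\begin{equation}\label{eq:ode}
F(x,t,u,u_x,\dots,\partial_x^mu)=0,
\end{equation}
where $F$ is a nonzero polynomial. We call such solutions \textit{differentially algebraic}. This is a generous notion of an explicit solution. It covers every analytic solution built from elementary functions, Airy and Bessel functions, theta functions and fixed Painlev\'e transcendents by algebraic operations, differentiation and composition. It is natural to ask whether the supply of explicit solutions is limited by our methods or by the equation itself. In other words, which solutions are differentially algebraic?

Earlier work starts from an equation \eqref{eq:ode} of a prescribed shape. Similarity reductions were related to the Painlev\'e equations by Ablowitz, Ramani and Segur \cite{ARS} and by Flaschka and Newell \cite{FN}. Reductions by general Virasoro symmetries are studied in \cite{AK}. Albert and Nguyen \cite{AN} determine the decaying solutions of the Novikov equation of order four. Differential Galois theory has been applied to the linear equations attached to known special solutions, see for instance \cite{MRZ}. We know of no previous classification in which $F$ is arbitrary.

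In this paper we answer the question in the original setting of the inverse scattering method. Our main result, Theorem \ref{thm:main}, is the following.

\begin{quote}
\textit{A real solution of the KdV equation with Schwartz initial data is differentially algebraic iff it is algebro-geometric, i.e.\ a multi-soliton.}
\end{quote}

There is no restriction on the order or degree of $F$, and no smallness or genericity assumption on $u$. So, as soon as the reflection coefficient is nonzero, every algebraic partial differential equation satisfied by $u$ is a formal consequence of \eqref{eq:kdv}. For example, the solution with initial value $-c\sech^2x$ is differentially algebraic exactly when $c=N(N+1)$ for an integer $N$. Theorem \ref{thm:defocusing} gives the corresponding statement for the defocusing modified KdV and NLS equations. We do not treat periodic data, the focusing equations or groups of higher rank.

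The phenomenon is nonlinear. The solution of $u_t=-u_{xxx}$ with initial value $e^{-x^2/2}$ satisfies $3tu_{xx}-u_x-xu=0$. Yet no nonzero multiple of this initial value gives a differentially algebraic solution of \eqref{eq:kdv}.

The obstruction comes from the logarithmic correction $\nu\log t$ to the phase of the radiation, where $\nu$ is a function of the wave number. Since $\log t$ is transcendental over $\C(t)$, a polynomial identity between asymptotic series remains true if we regard $\log t$ as a quantity of the same size as $t$. The correction then bends the rays, and they form a caustic which the actual solution never reaches. Near the caustic the series is described by a string solution of the NLS hierarchy with parameter $\alpha=i\nu$. If the solution decays rapidly, $\nu$ has to vary along the caustic, and \eqref{eq:ode} turns into a differential equation with respect to $\alpha$. This is impossible, because a Stokes multiplier of the string solution is essentially $\Gamma(\alpha)$, to which H\"older's theorem \cite{Ho} applies.

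The paper is organized as follows. In Section \ref{sect:background} we recall the scattering transform and the complete long-time expansion of Deift and Zhou \cite{DZ2}, which is our main analytic input. In Section \ref{sect:string} we introduce the family of string solutions and prove that it is differentially transcendental in its parameter (Theorem \ref{thm:holder}). Section \ref{sect:radiation} contains the main argument. We define a weight filtration on asymptotic series, identify the top-weight part of the radiation with the string solution (Proposition \ref{prop:weight}), and deduce the classification.

\section{Rapidly decreasing solutions}
\label{sect:background}

\subsection{Differential algebraicity}

\subsubsection{}
Along with \eqref{eq:kdv} we consider the defocusing modified KdV (mKdV) and NLS equations
\begin{align}
v_t&=6v^2v_x-v_{xxx},\label{eq:mkdv}\\
v_t&=-iv_{xx}+2i|v|^2v.\label{eq:nls}
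\end{align}
The last one is the complex conjugate of the usual form. A solution is \textit{rapidly decreasing} if it is a smooth function of $t$ with values in the Schwartz space on $\R$. Solutions of \eqref{eq:kdv} and \eqref{eq:mkdv} are assumed real. Every Schwartz initial value gives a unique such solution.

\begin{defn}
A solution is \textit{differentially algebraic} if there are a number $t_0$ and a nonzero polynomial $F$ with complex coefficients such that the solution satisfies \eqref{eq:ode} for all $x\in\R$ and $t\geq t_0$.
\end{defn}

Derivatives in $t$ can be eliminated using \eqref{eq:kdv}. So any algebraic partial differential equation for $u$ which is not a consequence of \eqref{eq:kdv} gives an equation \eqref{eq:ode}.

\subsubsection{}\label{sect:wronskian}
The polynomial dependence on $t$ is not a restriction. Let $\cW_m$ be the Wronskian, with respect to $\partial_x$, of all monomials of degree at most $m$ in $x,u,\dots,\partial_x^mu$, where $u$ is a differential indeterminate. The monomials are linearly independent over $\C$, so $\cW_m$ is a nonzero differential polynomial. It vanishes on every function of $x$ which satisfies an algebraic differential equation of order and degree at most $m$. Therefore, a solution is differentially algebraic as soon as each profile $u(\cdot,t)$ with $t\geq t_0$ satisfies some equation of bounded order and degree.

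We will repeatedly use the following standard fact.

\begin{lm}\label{lm:trdeg}
Suppose an element $w$ of a differential field of characteristic zero satisfies a nonzero polynomial differential equation over a differential subfield. Then $w$ and its derivatives generate an extension of finite transcendence degree.
\end{lm}
\begin{proof}
Some $w^{(m)}$ is algebraic over the extension generated by the preceding derivatives. Differentiating its minimal polynomial, we see that the extension generated by $w,\dots,w^{(m)}$ is closed under the derivation.
\end{proof}

\subsection{Scattering data}

\subsubsection{}
We refer to \cite{DT,Ma} for the following facts. Let $u$ be a rapidly decreasing solution of \eqref{eq:kdv}. The operator $L$ has finitely many eigenvalues $-\kappa_j^2$, with $\kappa_j>0$. Its left reflection coefficient $R(k)$ at $t=0$ is a Schwartz function with $R(-k)=\overline{R(k)}$, and $|R(k)|<1$ for $k\neq0$. With the left norming constants $c_j>0$, put
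\[G(y,t)=\frac1{2\pi}\int_\R R(k)e^{-iky-8ik^3t}\,dk+\sum_jc_je^{\kappa_jy-8\kappa_j^3t}.\]
Let $\phi(s)=G(2x-s,t)$ for $s\geq0$, and let $\mathsf H_\phi$ be the operator on $L^2(0,\infty)$ with kernel $\phi(s+s')$. The Marchenko equation gives
\begin{equation}\label{eq:marchenko}
u=2\partial_x\left(\langle\phi,(1+\mathsf H_\phi)^{-1}\phi\rangle-\phi(0)\right).
\end{equation}

The solutions with $R=0$, including $u=0$, are the \textit{multi-solitons}. They are rational functions of finitely many exponentials, and they satisfy Novikov equations \cite{No}.

\subsubsection{}\label{sect:miura}
The equations \eqref{eq:mkdv} and \eqref{eq:nls} are solved by the Zakharov--Shabat scattering transform $v\mapsto r$. It is a bijection from the Schwartz space onto the set of Schwartz functions with $\sup|r|<1$, see \cite{BC,DZ1}.

For real $v$ we use the system $f'=ikf+vg$, $g'=-ikg+vf$ and its left reflection coefficient. Real potentials then correspond to the condition $r(-k)=\overline{r(k)}$. The sum $f+g$ is an eigenfunction of
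\[-\partial_x^2+v^2+v_x=(-\partial_x-v)(\partial_x-v)\]
with eigenvalue $k^2$. So this operator has left reflection coefficient $r$, and it has no bound states. If $v$ solves \eqref{eq:mkdv}, its Miura transform $v^2+v_x$ solves \eqref{eq:kdv}.

\subsection{Long-time expansions}

\subsubsection{}
Let $\omega(p)=p^3$ with $p>0$ in the mKdV case, and $\omega(p)=p^2$ with $p\in\R$ in the NLS case. Choose the sign of the spectral parameter so that the wave $e^{ipx}$ corresponds to $k=p/2$, and put
\begin{equation}\label{eq:nu}
\nu(p)=-\frac1{2\pi}\log\left(1-|r(p/2)|^2\right).
\end{equation}
Define $p_0$ and $\theta_0$ by
\[x+t\omega'(p_0)=0,\qquad\theta_0=xp_0+t\omega(p_0)+\nu(p_0)\log t.\]
The following is the main result of \cite{DZ2}.

\begin{thm}[Deift--Zhou]\label{thm:dz}
A rapidly decreasing solution of \eqref{eq:mkdv} or \eqref{eq:nls} has an asymptotic expansion
\[v\sim\sum_{n\ \mathrm{odd}}e^{in\theta_0}\sum_{m\geq|n|}t^{-m/2}V_{n,m}(p_0,\log t),\qquad t\to+\infty,\]
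locally uniformly in $p_0$. The $V_{n,m}$ are polynomials in $\log t$ with smooth coefficients. The leading ones $V_{\pm1,1}$ do not depend on $\log t$, and $|V_{1,1}|^2=\nu/\omega''$. In the NLS case only $n=1$ occurs. The expansion can be differentiated term by term in $x$ and $t$.
\end{thm}

\subsubsection{}
Complete expansions for KdV go back to Buslaev and Sukhanov \cite{BS}. We deduce the form we need from Theorem \ref{thm:dz}. As in \cite{GT}, the left scattering data let us avoid the difficulty at $k=0$, where usually $|R|=1$.

\begin{lm}\label{lm:localization}
Let $u$ be a rapidly decreasing solution of \eqref{eq:kdv} and let $a>0$. There is a rapidly decreasing solution $v$ of \eqref{eq:mkdv} with $r(k)=R(k)$ for $|k|\geq a$ and with the following property. The function $u-v^2-v_x$ and all its derivatives are $O(t^{-N})$ for every $N$, uniformly in the region $x\leq-48a^2t$, i.e.\ $p_0\geq4a$.
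\end{lm}
\begin{proof}
Choose a smooth even function $0\leq\chi\leq1$ which vanishes near $0$ and equals $1$ for $|k|\geq a$. Then $r=\chi R$ satisfies $\sup|r|<1$. Let $v$ be the corresponding solution of \eqref{eq:mkdv}. Write $\phi=\phi_0+\phi_1$, where $\phi_0$ is the contribution of $r$. By \ref{sect:miura}, the function $v^2+v_x$ is given by \eqref{eq:marchenko} with $\phi_0$ in place of $\phi$.

The norm of a Hankel operator is at most the supremum of its symbol, so $\|\mathsf H_{\phi_0}\|\leq\sup|r|<1$. Derivatives in $x$ and $t$ multiply the symbol by powers of $k$. So all derivatives of $\mathsf H_{\phi_0}$ and of $\phi_0\in L^2$ are uniformly bounded.

The function $\phi_1$ consists of the soliton terms, which are $O(e^{-c(t+s)})$, and the integral of $(1-\chi)R$ against $\exp(-ik(2x-s)-8ik^3t)$. For $|k|\leq a$ the derivative of the phase satisfies
\[2x-s+24k^2t\leq-72a^2t-s.\]
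Integrating by parts, we see that $\phi_1$ and all its derivatives are $O((t+s)^{-N})$ for every $N$. Hence $\phi_1(0)$, $\phi_1\in L^2$ and $\mathsf H_{\phi_1}$ are $O(t^{-N})$ for every $N$, together with all their derivatives. The claim follows from \eqref{eq:marchenko} and the resolvent identity.
\end{proof}

\section{A family of string solutions}
\label{sect:string}

\subsection{Formal description}

\subsubsection{}
Let $\alpha$ be an indeterminate and let $\delta=-3\eps\,\partial/\partial\eps$. Consider the system
\begin{equation}\label{eq:string}
\delta f_\pm\pm\eps\left(\delta\pm\alpha-\tfrac52\right)\left(\delta\pm\alpha-\tfrac12\right)f_\pm=\pm\alpha(f_+f_--1)f_\pm.
\end{equation}

\begin{lm}\label{lm:unique}
Over any field containing $\C(\alpha)$, the system \eqref{eq:string} has a unique solution in power series in $\eps^{1/2}$ with constant terms $1$. This solution lies in $\C[\alpha][[\eps]]$.
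\end{lm}
\begin{proof}
For $j>0$ the coefficients of $\eps^j$ in $f_\pm$ are determined from the earlier ones by a linear system with matrix
\[-3j-\alpha\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.\]
This is a nonzero scalar plus a nilpotent matrix, so it is invertible over $\C[\alpha]$. By induction the coefficients vanish for non-integral $j$.
\end{proof}

From now on $f_\pm$ denotes this solution. Put $\zeta=\frac23s^{3/2}$ and $\eps=-1/(6\zeta)$, so that $\delta=2s\,\partial/\partial s$. In terms of the formal expressions
\[y_\pm=e^{\mp\zeta}s^{-1/4\pm\alpha/2}f_\pm\]
the system \eqref{eq:string} reads
\begin{equation}\label{eq:airy}
\partial_s^2y_\pm=(s-W)y_\pm,\qquad W=\alpha y_+y_-.
\end{equation}

\begin{rem}
This is the reduction of the complexified NLS equation by the Galilean symmetry, i.e.\ a string equation for the homogeneous Heisenberg subgroup. The corresponding connection on the affine line is the one attached to the second Painlev\'e equation by Jimbo and Miwa \cite{JM}. We will not need the connection.
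\end{rem}

\subsubsection{}
The Wronskian $y_+\partial_sy_--y_-\partial_sy_+$ is constant, and its leading term shows that it equals $2$. Put $q=\partial_sy_+/y_+$ and $\tilde q=-\partial_sy_-/y_-$. Then
\begin{gather*}
W=s-q^2-q_s=s-\tilde q^2+\tilde q_s,\qquad(q+\tilde q)W=-2\alpha,\\
W_s=2qW+2\alpha=-2\tilde qW-2\alpha.
\end{gather*}
Eliminating $W$ gives the second Painlev\'e equation
\[q_{ss}=2q^3-2sq+1-2\alpha,\]
and the same equation for $\tilde q$ with $\alpha+1$ in place of $\alpha$.

Write $q=-s^{1/2}(1+h)$, so that
\begin{equation}\label{eq:h}
h=2\eps\left(\alpha-\frac12+\frac{\delta f_+}{f_+}\right)=-\frac{2\alpha-1}{6\zeta}+O(\zeta^{-2}).
\end{equation}
With primes denoting derivatives in $\zeta$, the Painlev\'e equation becomes
\begin{equation}\label{eq:p2}
h''+\frac{h'}\zeta-4h=\frac{4\alpha-2}{3\zeta}+\frac{1+h}{9\zeta^2}+6h^2+2h^3.
\end{equation}
It has a unique solution in $\zeta^{-1}\C[\alpha][[\zeta^{-1}]]$. Hence $\tilde q=-s^{1/2}(1+\tilde h)$ with $\tilde h(\zeta,\alpha)=h(\zeta,\alpha+1)$. The identity $(q+\tilde q)W=-2\alpha$ is then the B\"acklund relation
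\begin{equation}\label{eq:backlund}
(2+h+\tilde h)\left(\tilde h'+2\tilde h+\tilde h^2+\frac{1+\tilde h}{3\zeta}\right)=-\frac{4\alpha}{3\zeta}.
\end{equation}

\subsection{The Stokes multiplier}

Stokes multipliers of this kind were computed by Its and Kapaev \cite{IK}. We only need a functional equation, and we derive it directly.

\subsubsection{}\label{sect:borel}
We first sum the series $h$ by the usual argument in the Borel plane, cf.\ \cite{Co}. The Borel transform $\zeta^{-j}\mapsto\xi^{j-1}/(j-1)!$ takes \eqref{eq:p2} to
\begin{equation}\label{eq:borel}
(\xi^2-4)H=\frac{4\alpha-2}3+1*(\xi H)+\frac{\xi+\xi*H}9+6H*H+2H*H*H.
\end{equation}
On the star-shaped domain
\[\Omega=\{|\xi|<1\}\cup\{|\operatorname{Im}\xi|>|\operatorname{Re}\xi|\}\]
we have $|\xi^2-4|\geq1+|\xi|$. For holomorphic functions on $\Omega\times\{|\alpha|<A\}$ put
\[\|H\|=\sup\,(1+M^2|\xi|^2)e^{-M|\xi|}|H|.\]
Then $\|H_1*H_2\|\leq4\pi M^{-1}\|H_1\|\|H_2\|$, and the norms of $1$ and $\xi$ are bounded for $M\geq1$. The extra factor $\xi$ in $1*(\xi H)$ is absorbed on division by $\xi^2-4$. So for large $M$ the equation \eqref{eq:borel} defines a contraction of a ball whose radius depends only on $A$.

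By uniqueness of the formal solution, the fixed point continues the Borel transform of $h$ to $\Omega$. Since $A$ is arbitrary, it is entire in $\alpha$. It grows at most exponentially in $\xi$, locally uniformly in $\alpha$.

Let $h^+$ and $h^-$ be its Laplace transforms along the rays of $\Omega$ in the upper and lower half-planes respectively. For large $|\zeta|$, the function $h^-$ is holomorphic near the sector $0\leq\arg\zeta\leq\pi$, and $h^+$ near the sector $\pi\leq\arg\zeta\leq2\pi$. Both have the asymptotic expansion $h$, locally uniformly in $\alpha$. Borel summation respects products, $\partial_\zeta$, $\partial_\alpha$ and shifts of $\alpha$. Therefore, every polynomial identity among $\alpha$, $\zeta^{-1}$ and the derivatives and shifts of $h$ also holds for $h^+$ and for $h^-$.

\subsubsection{}
On the negative real axis, for large $|\zeta|$, both sums are defined. Put $\Delta=h^+-h^-$.

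\begin{prop}\label{prop:stokes}
The limit
\[S(\alpha)=\lim_{\zeta\to-\infty}e^{-2\zeta}(-\zeta)^\alpha\Delta(\zeta,\alpha)\]
exists locally uniformly in $\alpha\in\C$. The entire function $S$ satisfies
\[S(\alpha+1)=-\frac\alpha{12}S(\alpha),\qquad S(0)\neq0.\]
\end{prop}
\begin{proof}
Subtracting the equations \eqref{eq:p2} for $h^\pm$ and using \eqref{eq:h}, we get
\[\Delta''+\frac{\Delta'}\zeta=\left(4-\frac{4\alpha-2}\zeta+O(\zeta^{-2})\right)\Delta.\]
We regard this as a linear equation. The substitution $e^{2\zeta}(-\zeta)^{-\alpha}g$ turns it into
\[g''+\left(4+\frac{1-2\alpha}\zeta\right)g'=O(\zeta^{-2})g.\]
Volterra iteration from $-\infty$ gives a solution with $g=1+O(\zeta^{-1})$ and $g'=O(\zeta^{-2})$, locally uniformly in $\alpha$. Let $\Delta_0$ be the corresponding solution of the linear equation for $\Delta$. By reduction of order, every solution not proportional to $\Delta_0$ is unbounded as $\zeta\to-\infty$.

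Hence $\Delta=S(\alpha)\Delta_0$. Evaluating at a fixed $\zeta$ shows that $S$ is locally bounded. This proves the first claim, and also shows that $e^{-2\zeta}(-\zeta)^\alpha\Delta'\to2S(\alpha)$.

Now subtract the relations \eqref{eq:backlund} for $h^\pm$. With $\tilde\Delta=\Delta(\zeta,\alpha+1)$ we get
\[(\Delta+\tilde\Delta)\left(-\frac{2\alpha}{3\zeta}+O(\zeta^{-2})\right)+\left(2+O(\zeta^{-1})\right)\left(\tilde\Delta'+(2+O(\zeta^{-1}))\tilde\Delta\right)=0.\]
Multiplying by $e^{-2\zeta}(-\zeta)^{\alpha+1}$ and passing to the limit gives
\[\tfrac23\alpha S(\alpha)+8S(\alpha+1)=0.\]

Finally, let $\alpha=0$. Then $W=0$, so $q_s+q^2=s$. The same Riccati equation holds for $q^\pm=-s^{1/2}(1+h^\pm)$, so these are logarithmic derivatives of solutions of the Airy equation. The solution for $q^-$ decays along $\arg s=0$, and the one for $q^+$ decays along $\arg s=4\pi/3$. They are therefore multiples of $\Ai(s)$ and $\Ai(e^{2\pi i/3}s)$, which are linearly independent. So $\Delta\neq0$ and $S(0)\neq0$.
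\end{proof}

\subsection{Dependence on the parameter}

\subsubsection{}
H\"older's theorem \cite{Ho} uses only the functional equation of the gamma function. We recall the argument.

\begin{lm}[H\"older]\label{lm:holder}
A meromorphic function $\psi$ on $\C$ with $\psi(\alpha+1)=\psi(\alpha)+1/\alpha$ satisfies no nonzero polynomial differential equation over $\C(\alpha)$.
\end{lm}
\begin{proof}
Suppose the ideal of relations among $\psi,\dots,\psi^{(m)}$ in $\C(\alpha)[Z_0,\dots,Z_m]$ is nonzero. It is stable under the automorphism
\[\sigma\colon\quad\alpha\mapsto\alpha+1,\qquad Z_j\mapsto Z_j+(1/\alpha)^{(j)}.\]
Choose a monic relation $P$ with the smallest leading monomial, for a monomial order refining the degree. Then $\sigma P=P$.

Since $\sigma$ commutes with each $\partial/\partial Z_j$, a suitable derivative of $P$ is an invariant polynomial $\sum c_jZ_j+g$ of degree exactly one. The $c_j$ are periodic rational functions, hence constants, and
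\[g(\alpha)-g(\alpha+1)=\sum c_j(1/\alpha)^{(j)}.\]
The right-hand side has exactly one pole in $\C$. The left-hand side has either none or at least two.
\end{proof}

\begin{thm}\label{thm:holder}
The series $h,\partial_\alpha h,\partial_\alpha^2h,\dots$ are algebraically independent over $\C(\alpha)$.
\end{thm}
\begin{proof}
Suppose there is a relation. By \ref{sect:borel} it holds for $h^+$ and $h^-$. Consider the field of meromorphic functions on the product of a neighborhood of a half-line $\zeta\ll0$ and the disk $|\alpha|<1$, with the derivation $\partial_\alpha$. By Lemma \ref{lm:trdeg}, the differential subfield generated by
\[\alpha,\quad h^+,\quad h^-,\quad e^{2\zeta},\quad\log(-\zeta),\quad(-\zeta)^\alpha\]
has finite transcendence degree over $\C$.

So $e^{-2\zeta}(-\zeta)^\alpha\Delta$ satisfies a nonzero polynomial differential equation in $\alpha$ with coefficients in $\C$. The equation does not involve $\zeta$, so it also holds for the limit $S$. By Proposition \ref{prop:stokes} and Lemma \ref{lm:trdeg}, the function $\psi=S'/S$ contradicts Lemma \ref{lm:holder}.
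\end{proof}

A result of the same type for the sixth Painlev\'e equation was obtained by Bl\'azquez-Sanz, Casale and D\'iaz Arboleda \cite{BCD}, using the Malgrange groupoid.

\section{Radiating solutions}
\label{sect:radiation}

Until \ref{sect:classification} we fix a rapidly decreasing solution $v$ of \eqref{eq:mkdv}. Primes now denote derivatives in $p$. Put
\[\beta=\nu'''-\nu''/p.\]
We also fix a point $p_*>0$, and we assume that $\nu'(p_*)\neq0$ and $\beta(p_*)\neq0$.

\subsection{Asymptotic series}

\subsubsection{}
We replace $p_0$ by the stationary point $p$ of a phase which includes the logarithmic correction. We replace $t$ by the second derivative $D$ of that phase. Explicitly, for $p$ near $p_*$ and large $D$, put $\Lambda=\log D$ and
\begin{equation}\label{eq:coordinates}
t=\frac{D-\nu''\Lambda}{6p},\qquad x=-3p^2t-\nu'\Lambda,\qquad\theta=xp+tp^3+\nu\Lambda.
\end{equation}
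Here $\nu$ and its derivatives are evaluated at $p$. Note that
\begin{equation}\label{eq:theta}
\theta=-\tfrac13p^2D+\gamma\Lambda,\qquad\gamma=\nu-p\nu'+\tfrac13p^2\nu''.
\end{equation}

With $K=D/p+\beta\Lambda$, differentiating \eqref{eq:coordinates} gives
\begin{gather}
dx+3p^2dt=-D\,dp-\nu'd\Lambda,\qquad6p\,dt=(D-\nu'')d\Lambda-K\,dp,\notag\\
d\theta=p\,dx+p^3dt+\nu\,d\Lambda.\label{eq:dtheta}
\end{gather}
Let $\partial_p$ and $\vartheta=D\,\partial/\partial D$ be the vector fields in the coordinates $(p,D)$, so that $\vartheta\Lambda=1$. Put $J=D(D-\nu'')+\nu'K$. Solving the linear system above, we find
\begin{equation}\label{eq:XY}
\begin{aligned}
X:=\partial_x&=-J^{-1}\left((D-\nu'')\partial_p+K\vartheta\right),\\
Y:=\partial_t-3p^2\partial_x&=6pJ^{-1}\left(D\vartheta-\nu'\partial_p\right).
\end{aligned}
\end{equation}

\subsubsection{}\label{sect:series}
We have $p_0^2=p^2+\nu'\Lambda/(3t)$. So $t/D$ and $p_0$ are smooth functions of $p$ and $\Lambda/D$, equal to $1/(6p)$ and $p$ when $\Lambda/D=0$. Moreover,
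\begin{align*}
\theta_0-\theta&=-t(p-p_0)^2(p+2p_0)+\nu(p_0)\log t-\nu(p)\Lambda\\
&=-\nu(p)\log6p+O(\Lambda^2/D).
\end{align*}
Put $E=e^{i\theta}$. Taylor's formula turns Theorem \ref{thm:dz} into an expansion
\begin{equation}\label{eq:vhat}
v\sim\sum_{n\ \mathrm{odd}}v_nE^n,\qquad v_n=\sum_{b\geq|n|/2}v_{n,b}D^{-b},
\end{equation}
which can be differentiated term by term. Here $2b$ is an integer and $v_{n,b}$ is a polynomial in $\Lambda$ with coefficients smooth in $p$. The leading coefficients $a_\pm=v_{\pm1,1/2}$ do not depend on $\Lambda$, and
\[a_+a_-=6p\,|V_{1,1}|^2=\nu.\]

Expansions in the monomials $E^n\Lambda^aD^{-b}$, with finitely many terms for each $b$, are unique. Indeed, for fixed $p$ the phase $\theta$ tends continuously to $-\infty$ as $D\to\infty$. So a nonzero polynomial in $E^{\pm1}$ and $\Lambda$ cannot tend to zero.

We now replace all coefficients by their Taylor series at $p_*$. Let
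\[\kk=\C(\!(p-p_*)\!),\qquad\cR=\kk[\Lambda,E^{\pm1}](\!(D^{-1/2})\!).\]
The ring $\cR$ is a domain. The derivations $\partial_p$ and $\vartheta$ act on it, their action on $E$ being given by \eqref{eq:theta}. Hence $\partial_x$ and $\partial_t$ act on it by \eqref{eq:XY}. Sending a function to its expansion in $\cR$ respects products and these derivations. In particular, the series $\hat v\in\cR$ defined by \eqref{eq:vhat} solves \eqref{eq:mkdv}.

\subsection{The weight filtration}

\subsubsection{}
\begin{defn}
A monomial $cE^n\Lambda^aD^{-b}$ with $c\in\kk^\times$ has \textit{order} $b$ and \textit{weight} $3a-2b$. A series has weight at most $w$ if all its monomials do.
\end{defn}

\begin{rem}
The order measures the actual size of a term. The weight measures the size it would have if $\Lambda$ were comparable to $t$ and $D$ to $t^{2/3}$, which is the Airy scaling at a fold caustic. That weakly nonlinear waves at an actual caustic are described by the second Painlev\'e equation goes back to Haberman \cite{Ha}.
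\end{rem}

We write $O(j,w)$ for an operator on $\kk[\Lambda](\!(D^{-1/2})\!)$ which raises the order by at least $j$ and lowers the weight by at least $w$. On this ring $\vartheta=\vartheta_0+\partial_\Lambda$, where $\vartheta_0$ multiplies $\Lambda^aD^{-b}$ by $-b$. The operators $\partial_p$ and $\vartheta_0$ are $O(0,0)$, and $\partial_\Lambda=O(0,3)$.

Let $X_n$ and $Y_n$ be obtained from \eqref{eq:XY} by replacing $\vartheta$ with $\vartheta+in\nu$. By \eqref{eq:dtheta}, the derivations $\partial_x$ and $\partial_t$ act on the coefficient of $E^n$ as $inp+X_n$ and $inp^3+3p^2X_n+Y_n$. So the mKdV equation becomes
\begin{equation}\label{eq:harmonics}
\cL_nv_n=2(inp+X_n)\sum_{n_1+n_2+n_3=n}v_{n_1}v_{n_2}v_{n_3},
\end{equation}
where $\cL_n=inp^3+3p^2X_n+Y_n+(inp+X_n)^3$.

\begin{lm}\label{lm:operators}
We have $X_n=O(1,1)$ and $\cL_n=i(n-n^3)p^3+O(1,1)$. Furthermore,
\[\cL_{\pm1}=\frac{6p}D\left(\vartheta+\frac12\pm i\nu\right)\pm3ip\left(\frac{\beta\Lambda}{D^2}(\vartheta_0\pm i\nu)\right)^2+O(2,3).\]
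\end{lm}
\begin{proof}
We have
\[J=D^2\left(1+(\nu'/p-\nu'')D^{-1}+\nu'\beta\Lambda D^{-2}\right),\]
so $J^{-1}=D^{-2}(1+O(1,1))$. Then \eqref{eq:XY} gives
\begin{align*}
X_n&=-\beta\Lambda D^{-2}(\vartheta_0+in\nu)+O(1,2),&p_x&=-D^{-1}+O(2,3),\\
Y_n&=6pD^{-1}(\vartheta+in\nu)+O(2,3),&p_{xx}&=O(2,3).
\end{align*}
It remains to substitute these into
\begin{align*}
\cL_n={}&i(n-n^3)p^3+3(1-n^2)p^2X_n+Y_n-3n^2pp_x\\
&+3inpX_n^2+3inp_xX_n+inp_{xx}+X_n^3.\qedhere
\end{align*}
\end{proof}

\subsubsection{}
Put
\[\alpha=i\nu\in\kk,\qquad\eps=\frac i2\beta^2\Lambda^2D^{-3}.\]
By our assumption on $p_*$, the element $\alpha$ is not constant and $\eps\neq0$. So these formulas embed $\C(\alpha)[[\eps]]$ into the weight $0$ part of $\cR$.

\begin{prop}\label{prop:weight}
The series $v_n$ has weight at most $-|n|$. The part of $v_{\pm1}$ of weight $-1$ is $a_\pm D^{-1/2}f_\pm$, where $f_\pm$ is the string solution of Lemma \ref{lm:unique}.
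\end{prop}
\begin{proof}
We show by induction on $b$ that $v_{n,b}D^{-b}$ has weight at most $-|n|$. This is clear for $b=1/2$. Let $b>1/2$ and assume the claim for smaller orders.

First let $|n|\geq3$, and take the terms of order $b$ in \eqref{eq:harmonics}. By Lemma \ref{lm:operators}, they express $i(n-n^3)p^3v_{n,b}D^{-b}$ through coefficients of smaller order. By induction the linear terms have weight at most $-|n|$. The cubic terms have weight at most $-|n_1|-|n_2|-|n_3|\leq-|n|$. This proves the claim for $|n|\geq3$.

Now let $n=\pm1$, and take the terms of order $b+1$. A cubic term of this order can contain $v_{\pm1,b}$ only if its other two factors have order $1/2$. So the terms containing the vector $z=(v_{1,b},v_{-1,b})^{\mathsf T}$, moved to the left, add up to
\[6pD^{-b-1}\left(\frac12-b+\partial_\Lambda+A\right)z,\qquad A=-i\begin{pmatrix}\nu&a_+^2\\-a_-^2&-\nu\end{pmatrix}.\]
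All the other terms have weight at most $-3$. The linear ones come from an operator $O(2,2)$ applied to terms of smaller order. The cubic ones involve only terms of smaller order and the terms $v_{n,b}D^{-b}$ with $|n|\geq3$, which we have already bounded.

Since $a_+a_-=\nu$, we have $A^2=0$. So $\frac12-b+\partial_\Lambda+A$ is invertible on $\kk[\Lambda]^2$, and its inverse does not raise the degree in $\Lambda$. Hence $zD^{-b-1}$ has weight at most $-3$. This completes the induction.

The monomials of weight $0$ without $E$ are multiples of the powers of $\Lambda D^{-3/2}$. So the weight $-1$ part of $v_{\pm1}$ has the form $z_\pm=a_\pm D^{-1/2}g_\pm$, where $g_\pm\in\kk[[\eps^{1/2}]]$ has constant term $1$. By Lemma \ref{lm:operators}, the weight $-3$ part of \eqref{eq:harmonics} is
\[\frac{6p}D\left(\vartheta_0+\frac12\pm\alpha\right)z_\pm\pm\frac{3ip\beta^2\Lambda^2}{D^4}(\vartheta_0\pm\alpha-2)(\vartheta_0\pm\alpha)z_\pm=\pm6ip\,z_+z_-z_\pm.\]
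Divide by $6pa_\pm D^{-3/2}$, and note that $\vartheta_0$ acts on $\kk[[\eps^{1/2}]]$ as $\delta$. The result is the system \eqref{eq:string} for $g_\pm$. By Lemma \ref{lm:unique} we get $g_\pm=f_\pm$.
\end{proof}

\subsection{Transcendence degree}

\subsubsection{}
Let $\hat u=\hat v^2+\hat v_x$. The series $\hat v^2$ contains only even powers of $E$, and $\partial_x$ acts on the coefficient of $E^n$ as $inp+O(1,1)$. So by Proposition \ref{prop:weight} both $\hat v$ and $\hat u$ satisfy the hypothesis of the next statement.

\begin{prop}\label{prop:infinite}
Let $w=\sum w_nE^n\in\cR$. Suppose that each $w_n$ has weight at most $-|n|$, and that the weight $-1$ part of $w_1$ is $cD^{-1/2}f_+$ with $c\in\kk^\times$. Then the derivatives $\partial_x^i\partial_t^jw$ generate an algebra of infinite transcendence degree over $\kk$.
\end{prop}
\begin{proof}
Suppose not. Then the algebra $B$ which they generate over $\kk[\Lambda,D^{\pm1/2},E^{\pm1}]$ also has finite transcendence degree over $\kk$. It is stable under $\partial_p$ and $\vartheta$. Indeed, these derivations preserve $\kk[\Lambda,D^{\pm1/2},E^{\pm1}]$, and by \eqref{eq:coordinates} they are combinations of $\partial_x$ and $\partial_t$ with coefficients in $\kk[\Lambda,D]$.

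On elements of $B$ of weight at most $0$, taking the weight $0$ part is a homomorphism of $\kk$-algebras. Let $\overline B$ be its image. Algebraically independent elements of $\overline B$ lift to algebraically independent elements of $B$. So $\overline B$ has finite transcendence degree over $\kk$. It contains $\eps$, and we claim that it contains all the series $\partial_\alpha^jf_+$ and $\partial_\alpha^j\delta f_+$.

Put $g=c^{-1}D^{1/2}w_1$ and
\[\nabla=\frac1{i\nu'}\left(\partial_p+\frac{2\beta'}{3\beta}\vartheta\right).\]
On series without $E$, the derivations $\nabla$ and $\vartheta$ do not raise the weight. We have $\nabla\alpha=1$, while $\nabla\eps$ has negative weight. Hence $\nabla^jg$ and $\nabla^j\vartheta g$ have weight at most $0$, and their weight $0$ parts are $\partial_\alpha^jf_+$ and $\partial_\alpha^j\delta f_+$.

The series $g$ need not lie in $B$, but it can be approximated by elements of $B$. The operator $Z=3ip^{-2}D^{-1}\vartheta$ preserves $B$. By \eqref{eq:theta} it acts on the coefficient of $E^n$ as
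\[n+3ip^{-2}D^{-1}(\vartheta+in\gamma)=n+O(1,2).\]
Given an integer $M\geq1$, choose a polynomial $\Pi\in\C[z]$ which is $1$ modulo $(z-1)^M$ and is $0$ modulo $(z-n)^M$ for all integers $n\neq1$ with $|n|\leq M$. The terms of $w$ with $|n|>M$ already have weight less than $-M$. Therefore, $\Pi(Z)w-w_1E$ has weight at most $-M$. So the element
\[g_M=c^{-1}D^{1/2}E^{-1}\Pi(Z)w\in B\]
differs from $g$ by a series of weight at most $1-M$.

By \eqref{eq:theta}, the derivations $\nabla$ and $\vartheta$ raise the weight on all of $\cR$ by at most $3$. So for $M>3j+4$ the elements $\nabla^jg_M$ and $\nabla^j\vartheta g_M$ of $B$ differ from $\nabla^jg$ and $\nabla^j\vartheta g$ by series of negative weight. This proves the claim.

By \eqref{eq:h}, the fraction field of $\overline B$ now contains all the series $\partial_\alpha^jh$. So they satisfy a nonzero polynomial relation over $\kk$. Expand its coefficients in a basis of $\kk$ over $\C(\alpha)$. Since the series lie in $\C(\alpha)[[\eps]]$, each component of the relation vanishes separately. We obtain a nonzero relation over $\C(\alpha)$, which contradicts Theorem \ref{thm:holder}.
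\end{proof}

\subsection{Classification}
\label{sect:classification}

\subsubsection{}
For a solution of KdV we define $\nu(p)$, for $p>0$, by \eqref{eq:nu} with $R$ in place of $r$. We first prove a statement which is local in the velocity $x/t$.

\begin{prop}\label{prop:local}
Let $u$ be a rapidly decreasing solution of \eqref{eq:kdv} and let $I\subset(0,\infty)$ be an open interval. Suppose that $u$ satisfies a nonzero equation \eqref{eq:ode} in the region $t\geq t_0$, $\sqrt{-x/3t}\in I$. Then on $I$ the function $\nu$ is a linear combination of $1$, $p$ and $p^3$.
\end{prop}
\begin{proof}
Suppose that $\nu'(p_*)\beta(p_*)\neq0$ at some $p_*\in I$. Apply Lemma \ref{lm:localization} with $a=p_*/8$. The resulting solution $v$ has the same function $\nu$ near $p_*$, and the expansion of $u$ in $\cR$ is $\hat u=\hat v^2+\hat v_x$.

By \ref{sect:series}, the series $\hat u$ satisfies \eqref{eq:kdv} and \eqref{eq:ode}. The elements $x,t\in\cR$ are algebraically independent over $\C$, since $\partial_x$ and $\partial_t$ are dual to them. By Lemma \ref{lm:trdeg}, the $x$-derivatives of $\hat u$ generate a field of finite transcendence degree over $\C(x,t)$. By \eqref{eq:kdv} this field contains all the derivatives $\partial_x^i\partial_t^j\hat u$. This contradicts Proposition \ref{prop:infinite}.

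So $\beta$ vanishes at the points of $I$ where $\nu'\neq0$. It also vanishes on the interior of the set where $\nu'=0$. By continuity $\beta=p(\nu''/p)'$ vanishes on $I$, which is the claim.
\end{proof}

\begin{thm}\label{thm:main}
For a rapidly decreasing solution $u$ of the KdV equation the following are equivalent:
\begin{enumerate}
\item $u$ is differentially algebraic.
\item $u$ is a multi-soliton.
\item $u$ is algebro-geometric.
\end{enumerate}
\end{thm}
\begin{proof}
Multi-solitons satisfy Novikov equations, and these have the form \eqref{eq:ode}. So (2) implies (3), and (3) implies (1).

Assume (1). By Proposition \ref{prop:local}, the function $\nu$ is a polynomial on $(0,\infty)$. It tends to zero at infinity, so it vanishes. Hence $R=0$.
\end{proof}

The potential $-c\sech^2x$ is reflectionless exactly for $c=N(N+1)$, which gives the example in the introduction. A nonzero multi-soliton decays at an exact exponential rate. So the theorem also excludes every nonzero Gaussian or compactly supported initial value.

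For analytic solutions we get a statement about individual profiles.

\begin{cor}
Let $u$ be a rapidly decreasing solution of the KdV equation which is real-analytic for $t>0$ and is not a multi-soliton. Then for all but countably many $t>0$ the function $u(\cdot,t)$ satisfies no algebraic differential equation on any interval.
\end{cor}
\begin{proof}
Otherwise one of the Wronskians $\cW_m$ of \ref{sect:wronskian} vanishes identically in $x$ for uncountably many $t>0$. By analyticity it vanishes for all $t>0$, contrary to Theorem \ref{thm:main}.
\end{proof}

\subsubsection{}
The defocusing equations have no rapidly decreasing solitons, and the answer is accordingly simpler.

\begin{thm}\label{thm:defocusing}
A differentially algebraic rapidly decreasing solution of \eqref{eq:mkdv} or \eqref{eq:nls} is zero.
\end{thm}
\begin{proof}
For \eqref{eq:mkdv}, repeat the proofs of Proposition \ref{prop:local} and Theorem \ref{thm:main} with $\hat v$ in place of $\hat u$. We get $r=0$, so $v=0$.

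For \eqref{eq:nls}, put $\beta=\nu'''$ and suppose that $\nu'\beta\neq0$ at some $p_*\neq0$. Replace \eqref{eq:coordinates} by
\[t=\frac{D-\nu''\Lambda}2,\qquad x=-2pt-\nu'\Lambda,\qquad\theta=xp+tp^2+\nu\Lambda.\]
Then $d\theta=p\,dx+p^2dt+\nu\,d\Lambda$. The formulas \eqref{eq:XY} hold with $K=\beta\Lambda$ and $Y=\partial_t-2p\partial_x$, and with the factor $6p$ replaced by $2$.

As in \ref{sect:series}, the expansions of $v$ and $\bar v$ are $v_1E$ and $v_{-1}E^{-1}$, with $a_+a_-=\nu$. The equation and its conjugate become
\[\left(Y_{\pm1}-p_x\pm iX_{\pm1}^2\right)v_{\pm1}=\pm2i\,v_1v_{-1}v_{\pm1}.\]
After multiplication by $3p$, the operator on the left has the form given for $\cL_{\pm1}$ in Lemma \ref{lm:operators}, and the right-hand side is $\pm6ip\,v_1v_{-1}v_{\pm1}$. So the case $n=\pm1$ of the proof of Proposition \ref{prop:weight} applies without change. The proof of Proposition \ref{prop:infinite} applies to $w=v_1E$. Here no approximation is needed, because $g$ itself lies in $B$.

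On the other hand, if $v$ satisfies \eqref{eq:ode}, then $\bar v$ satisfies the conjugate equation. So the $x$-derivatives of the two expansions generate a field of finite transcendence degree. By \eqref{eq:nls} this field is closed under $\partial_t$, which is a contradiction.

As before we conclude that $\nu'''=0$ on $\R$. Since $\nu$ tends to zero at infinity, $\nu=0$ and $v=0$.
\end{proof}

\begin{rem}
A decay assumption cannot be omitted, and string solutions are the reason. The self-similar solutions of \eqref{eq:mkdv} found by Ablowitz and Segur \cite{AS} are fixed by the scaling symmetry, i.e.\ by the Virasoro generator $L_0$. They are smooth for $t>0$, carry radiation and satisfy the second Painlev\'e equation. For them $\nu$ is a nonzero constant, so the obstruction above disappears. The price is that they decay only like $|x|^{-1/4}$ as $x\to-\infty$.
\end{rem}

\begin{thebibliography}{MRZ}

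\bibitem[ARS]{ARS} M. Ablowitz, A. Ramani, H. Segur, \textit{A connection between nonlinear evolution equations and ordinary differential equations of P-type. I}, J. Math. Phys. \textbf{21} (1980), 715--721.

\bibitem[AS]{AS} M. Ablowitz, H. Segur, \textit{Asymptotic solutions of the Korteweg--deVries equation}, Stud. Appl. Math. \textbf{57} (1977), 13--44.

\bibitem[AK]{AK} V. Adler, M. Kolesnikov, \textit{Non-autonomous reductions of the KdV equation and multi-component analogs of the Painlev\'e equations $P_{34}$ and $P_3$}, arXiv:2304.11590.

\bibitem[AN]{AN} J. Albert, N. Nguyen, \textit{A uniqueness result for 2-soliton solutions of the KdV equation}, arXiv:1710.09005.

\bibitem[BC]{BC} R. Beals, R. Coifman, \textit{Scattering and inverse scattering for first order systems}, Comm. Pure Appl. Math. \textbf{37} (1984), 39--90.

\bibitem[BCD]{BCD} D. Bl\'azquez-Sanz, G. Casale, J. S. D\'iaz Arboleda, \textit{Malgrange--Galois groupoid of Painlev\'e VI equation with parameters}, arXiv:2005.10291.

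\bibitem[BS]{BS} V. Buslaev, V. Sukhanov, \textit{Asymptotic behavior of solutions of the Korteweg--de Vries equation}, J. Soviet Math. \textbf{34} (1986), 1905--1920.

\bibitem[Co]{Co} O. Costin, \textit{Asymptotics and Borel summability}, CRC Press, 2009.

\bibitem[DT]{DT} P. Deift, E. Trubowitz, \textit{Inverse scattering on the line}, Comm. Pure Appl. Math. \textbf{32} (1979), 121--251.

\bibitem[DZ1]{DZ1} P. Deift, X. Zhou, \textit{A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation}, Ann. of Math. \textbf{137} (1993), 295--368.

\bibitem[DZ2]{DZ2} P. Deift, X. Zhou, \textit{Long-time asymptotics for integrable systems. Higher order theory}, Comm. Math. Phys. \textbf{165} (1994), 175--191.

\bibitem[DS]{DS} V. Drinfeld, V. Sokolov, \textit{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

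\bibitem[FN]{FN} H. Flaschka, A. Newell, \textit{Monodromy- and spectrum-preserving deformations I}, Comm. Math. Phys. \textbf{76} (1980), 65--116.

\bibitem[GT]{GT} K. Grunert, G. Teschl, \textit{Long-time asymptotics for the Korteweg--de Vries equation via nonlinear steepest descent}, Math. Phys. Anal. Geom. \textbf{12} (2009), 287--324.

\bibitem[Ha]{Ha} R. Haberman, \textit{Nonlinear transition layers---the second Painlev\'e transcendent}, Stud. Appl. Math. \textbf{57} (1977), 247--270.

\bibitem[Ho]{Ho} O. H\"older, \textit{\"Uber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen}, Math. Ann. \textbf{28} (1887), 1--13.

\bibitem[IK]{IK} A. Its, A. Kapaev, \textit{Quasi-linear Stokes phenomenon for the second Painlev\'e transcendent}, Nonlinearity \textbf{16} (2003), 363--386.

\bibitem[JM]{JM} M. Jimbo, T. Miwa, \textit{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II}, Physica D \textbf{2} (1981), 407--448.

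\bibitem[Ma]{Ma} V. Marchenko, \textit{Sturm--Liouville operators and applications}, Birkh\"auser, 1986.

\bibitem[MRZ]{MRZ} J. J. Morales-Ruiz, J.-P. Ramis, M.-A. Zurro, \textit{From spectral curves to variational equations: geometry and differential Galois theory of KdV cnoidal waves}, arXiv:2608.25227.

\bibitem[No]{No} S. Novikov, \textit{The periodic problem for the Korteweg--de Vries equation}, Funct. Anal. Appl. \textbf{8} (1974), 236--246.

\bibitem[Sa]{Sa} P. Safronov, \textit{Virasoro constraints in Drinfeld--Sokolov hierarchies}, arXiv preprint, February 2013.

\bibitem[Sch]{Sch} A. Schwarz, \textit{On solutions to the string equation}, Modern Phys. Lett. A \textbf{6} (1991), 2713--2725.

\end{thebibliography}

\end{document}
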